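\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\VEV}[1]{\left\langle{#1}\right\rangle}
\newcommand{\nch}{n_{ch}}

\begin{document}
\title{DISORIENTED CHIRAL CONDENSATE:\\
THE EXTREME CASE ALLOWED BY ISOSPIN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge fluctuations predicted for disoriented chiral condensate are
shown to be, at large multiplicity, the largest that isospin symmetry
permits. Exact bounds at finite multiplicity are derived for arbitrary
isospin-symmetric quantum ensembles. They constrain the neutral-pion
distribution, its generating function, and the robust factorial-moment
ratios of every order.
\end{abstract}

\section{Introduction}

This paper has two parts. The first derives the restrictions which isospin
symmetry places on the division of $N$ pions into charged and neutral ones.
The second applies them to the observables used in searches for disoriented
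chiral condensate (DCC).

The starting point is the prediction in Bjorken's lectures~\cite{bj},
developed with the MiniMax collaboration~\cite{mm}. One classical domain
with random orientation gives the neutral fraction $f$ the distribution
$df/2\sqrt f$. The efficiency-independent ratios of factorial moments then
take the values $r_{i1}=1/(i+1)$, against unity for binomial production.
These ratios have been measured at the Tevatron and at RHIC~\cite{exp}.
Bjorken left open the case of a large acceptance, containing many momentum
modes and an unknown background. He also asked what an observation of the
inverse square root law would imply.

We shall assume only that the ensemble of events is isospin symmetric. Any
number of modes, domains and backgrounds is allowed, with any quantum
correlations among them. The results are as follows.

\medskip\noindent
1) For even $N$, the totally symmetric isosinglet maximizes the average of
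\emph{every} convex function of the neutral multiplicity,
Eq.~(\ref{convex}).

\medskip\noindent
2) For every $N$ the generating function obeys a pointwise bound,
Eq.~(\ref{Gbound}). In particular the probability of an event without
neutral pions is at most $\int_0^1(1-x^2)^{N/2}dx$. Both bounds are
attained for even $N$.

\medskip\noindent
3) For every order $i$ and every multiplicity distribution, $r_{i1}$ is at
least $1/(i+1)$ minus an explicit, measurable quantum term,
Eq.~(\ref{rbound}). The bound is attained at all orders simultaneously.

\medskip\noindent
4) Conversely, at large $N$ the one condition $r_{11}\to1/2$ forces the
whole inverse square root distribution, with explicit error bounds. For
classical sources we find all the ensembles which give it.

\medskip
Earlier work is of two kinds. The DCC literature, reviewed in
Ref.~\cite{review}, computes the distribution in particular models, such as
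mixtures with binomial production~\cite{mm} or independent
domains~\cite{domains}. The symmetric isosinglet goes back to Horn and
Silver~\cite{hs,kt}. Cohen, Banerjee, Nielsen and Jin~\cite{cohen} treated
isospin-symmetric ensembles of arbitrary isospin, but with all the pions in
one mode. They, and earlier Karmanov and Kudryavtsev~\cite{kk}, argued from
such examples that large fluctuations require a symmetric isospin wave
function and a total isospin small compared with $N$.

The second kind is the older theory of isospin bounds. It includes the
charge distributions of Pais for given Young tableaux, bounds on average
multiplicities, and lower bounds on prong ratios in $e^+e^-$
annihilation~\cite{pais}. Devenish, Koller, Walsh and Schiller~\cite{dev}
bounded the two-particle correlations in that reaction, and connected
saturation with Bose condensation. The second-moment case of our results
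belongs to this tradition, and no novelty is claimed for it. What is new,
to my knowledge, is the control of the entire distribution and of all
orders of moments, with no restriction on the isospin or permutation
symmetry of the pions.

\section{Theory of Charge Fluctuations}

\subsection{Isospin-symmetric ensembles}

Suppose that the density matrix of the final state commutes with isospin
rotations. In the limit of exact isospin conservation this holds for
collisions of two isoscalar nuclei, provided the event selection is blind
to isospin. It is also what is meant by a random orientation in the DCC
models. Proton beams are considered in Section 3.2.

Choose any window in momentum space, and consider the events with $N$ pions
in it. Trace out all other particles, and then the momenta of these pions.
What remains is a density matrix $\rho$ on $(\mathbb C^3)^{\otimes N}$ which
commutes with rotations and permutations. It may contain every total
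isospin and every Young tableau.

We use the Cartesian product basis, in which each pion has a label 1, 2 or
3. If $n_1$, $n_2$ and $n_0$ count these labels, then $n_0$ is the neutral
multiplicity and $\nch=n_1+n_2$ is the charged one. Let $\Pi_m$ project on
$\nch=m$, and put $P_m=\VEV{\Pi_m}$. Both vanish outside $0\le m\le N$.
Symmetry gives $\VEV{\nch}=2N/3$. The following coefficients will recur:
\begin{equation}
\alpha_m=(N-m)(m+2),\qquad \beta_m=m(N-m+1),\qquad
\alpha_m-\beta_m=2N-3m .
\end{equation}

\subsection{The Horn--Silver state}

For even $N$ there is exactly one totally symmetric isosinglet,
proportional to $(\vec a^{\,\dagger}\cdot\vec a^{\,\dagger})^{N/2}|0\rangle$.
For odd $N$ there is none. We mark its probabilities and averages with a
star. Only even $m$ occur, with~\cite{hs,kt,kk}
\begin{equation}
P^*_m=\frac{N!!}{(N+1)!!}\,\frac{(N-m-1)!!}{(N-m)!!},
\qquad\mbox{so that}\qquad
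\alpha_mP^*_m=\beta_{m+2}P^*_{m+2}.
\label{HS}
\end{equation}
At large $N$ the distribution of $f=n_0/N$ tends to $df/2\sqrt f$. The plan
is to show that every other ensemble satisfies, as an inequality, a
relation which this state satisfies as an equality. Comparing distributions
through such a relation is the idea of Stein's method in
probability~\cite{stein}.

\subsection{A Ward identity}

For $a=1,2$ define the operator which turns a neutral pion into a charged
one,
\begin{equation}
A_a=\sum_{j=1}^N\big(|a\rangle\langle3|\big)_j,\qquad
A_a\Pi_m=\Pi_{m+1}A_a,\qquad
\sum_a[A_a^\dagger,A_a]=2n_0-\nch ,
\label{A}
\end{equation}
and the averages
\begin{equation}
u_m=\sum_a\VEV{A_a^\dagger A_a\Pi_m},\quad
v_m=\sum_a\VEV{A_aA_a^\dagger\Pi_m},\quad
w_m=\sum_a\VEV{A_a\Pi_mA_a}.
\end{equation}
The operator $A_a-A_a^\dagger$ generates an isospin rotation, so it commutes
with $\rho$. Therefore
\begin{equation}
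0=\sum_a\VEV{[A_a-A_a^\dagger,\,A_a\Pi_m]}=w_{m+1}-w_m-u_m+v_{m+1}.
\end{equation}
The commutator in (\ref{A}) gives $u_m-v_m=(2N-3m)P_m$, and $v_0=w_0=0$.
Eliminating $v$ and summing, we find
\begin{equation}
T_m\equiv\sum_{l\le m}(2N-3l)P_l=u_m+w_m .
\label{ward}
\end{equation}
The left side is observable, and $T_N=0$. The right side is not determined
by counting, and must be bounded.

\subsection{The basic inequality}

Consider $\sum_aA_a^\dagger A_a$ in the sector $\nch=m$. The terms in which
both factors act on the same pion give $2n_0$. The others exchange the
labels of one neutral and one charged pion, and there are $mn_0$ such pairs.
The matrix is thus symmetric and nonnegative, with every row sum equal to
$\alpha_m$. Its norm is $\alpha_m$, and
\begin{equation}
u_m\le\alpha_mP_m .
\label{u}
\end{equation}

Next let $B=\sum_aA_a^2$, regarded as a map from the sector $m-1$ to the
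sector $m+1$, with $1\le m\le N-1$. By the Schwarz inequality,
\begin{equation}
|w_m|=\left|\VEV{\Pi_{m+1}B\,\Pi_{m-1}}\right|
\le\|B\|\sqrt{P_{m-1}P_{m+1}} .
\label{w}
\end{equation}
The element $B_{yx}$ equals 2 if the configuration $y$ comes from $x$ by
changing a pair of labels 33 into 11 or 22. Otherwise it is zero. Hence $B$
conserves the number $\nu$ of odd integers among $n_1,n_2$, and we may treat
each $\nu$ separately.

To bound the norm we use Schur's test~\cite{schur}. Put $\gamma(n)=(n-1)!!$
for even $n$ and $\gamma(n)=n!!$ for odd $n$. With $\epsilon=0$ or 1
according as $n$ is even or odd,
\begin{equation}
\gamma(n+2)=(n+1+\epsilon)\,\gamma(n),\qquad
n(n-1)\,\gamma(n-2)=(n-\epsilon)\,\gamma(n),
\end{equation}
where the second relation reads $0=0$ for $n=0,1$. Give each configuration
the weight $g=\gamma(n_1)\gamma(n_2)$. Counting the pairs which can be
changed, one gets
\begin{equation}
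\begin{aligned}
\sum_xB_{yx}g_x&=\lambda\,g_y, &\lambda&=m+1-\nu,\\
\sum_yB_{yx}g_y&=\lambda'g_x, &\lambda'&=(N-m+1)(N-m)(m+1+\nu).
\end{aligned}
\end{equation}
Then for any vector $\xi$,
\begin{equation}
\|B\xi\|^2\le\sum_y\Big(\sum_xB_{yx}g_x\Big)
\Big(\sum_xB_{yx}\frac{|\xi_x|^2}{g_x}\Big)=\lambda\lambda'\,\|\xi\|^2 .
\label{norm}
\end{equation}
If $m$ is even, $n_1+n_2$ is odd and $\nu=1$. If $m$ is odd, the worst case
is $\nu=0$. Combining (\ref{ward})--(\ref{w}) and (\ref{norm}) gives the
basic inequality
\begin{equation}
T_m\le\alpha_mP_m+\kappa_m\sqrt{P_{m-1}P_{m+1}},\qquad 0\le m\le N,
\label{basic}
\end{equation}
where
\begin{equation}
\kappa_m^2=(N-m)(N-m+1)\times
\begin{cases}m(m+2),&m\mbox{ even},\\ (m+1)^2,&m\mbox{ odd}.\end{cases}
\end{equation}
The end points are included because $w_0=w_N=0$. Note that
$\kappa_m^2=\alpha_m\beta_m$ for even $m$, and
$\kappa_m^2\le\alpha_{m-1}\beta_{m+1}$ for all $m$.

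\subsection{The widest distribution}

Let $N$ be even. We now show that
\begin{equation}
\boxed{\ \VEV{\psi(n_0)}\le\VEV{\psi(n_0)}_*
\quad\mbox{for every convex function }\psi.\ }
\label{convex}
\end{equation}

On the integers $0,\dots,N$, a convex function of $\nch=N-n_0$ is a linear
function plus a nonnegative combination of the ramps $\max(t-\nch,0)$, with
integer $t$. The two means agree, so it suffices to compare the functions
\begin{equation}
\Psi(t)=\VEV{\max(t-\nch,0)},\qquad \Psi(0)=0,\qquad \Psi(N)=N/3 .
\end{equation}
With $\Phi_m=\sum_{l\le m}P_l$, the definitions give
\begin{equation}
\begin{aligned}
T_m&=(\alpha_m-\beta_m)\Phi_m+3\Psi(m),\\
\Psi(m+2)-\Psi(m)&=2\Phi_m+P_{m+1},\\
\Psi(m)-\Psi(m-2)&=2\Phi_m-2P_m-P_{m-1}.
\end{aligned}
\end{equation}
For even $m$ we have
$2\kappa_m\sqrt{P_{m-1}P_{m+1}}\le\alpha_mP_{m-1}+\beta_mP_{m+1}$. Thus
(\ref{basic}) implies
\begin{equation}
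6\Psi(m)\le\beta_m\,[\Psi(m+2)-\Psi(m)]+\alpha_m\,[\Psi(m-2)-\Psi(m)]
\label{diff}
\end{equation}
for $m=2,4,\dots,N-2$. For the Horn--Silver state, (\ref{HS}) makes the sum
$T_m$ telescope to $\alpha_mP^*_m$, and $P^*_{m\pm1}=0$. So $\Psi_*$
satisfies (\ref{diff}) with equality.

The difference $\Psi-\Psi_*$ therefore satisfies (\ref{diff}) too, and it
vanishes at $0$ and $N$. It cannot have a positive maximum on the even
integers, because there the left side would be positive and the right side
would not. Hence $\Psi\le\Psi_*$ at the even integers. Between consecutive
even integers $\Psi$ is convex and $\Psi_*$ is linear, so the inequality
holds there as well. This proves (\ref{convex}).

For odd $N$ one may append an independent pion in the unpolarized isospin
state. Then (\ref{convex}) and Jensen's inequality bound
$\VEV{\psi(n_0+\frac13)}$ by the Horn--Silver average of $\psi(n_0)$ for
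$N+1$ pions.

\subsection{The generating function}

Now let $N$ be arbitrary. Since $\kappa_m^2\le\alpha_{m-1}\beta_{m+1}$,
Eq.~(\ref{basic}) implies
\begin{equation}
h_m\equiv\alpha_{m-1}P_{m-1}+2\alpha_mP_m+\beta_{m+1}P_{m+1}-2T_m\ge0 .
\end{equation}
Let $G$, $H$, $a$ and $b$ be the polynomials in $z$ with coefficients $P_m$,
$h_m$, $\alpha_mP_m$ and $\beta_mP_m$, for $0\le m\le N$. Using
$\alpha_N=\beta_0=T_N=0$, we have
$H=(z+2)a+b/z-2(a-b)/(1-z)$. This is the same as
\begin{equation}
(z+1)\,D(z)=(z-1)\,H(z),
\label{DH}
\end{equation}
where
\begin{equation}
\begin{aligned}
D(z)&=\sum_mP_m\left(\alpha_mz^{m+1}-\beta_mz^{m-1}\right)\\
&=z(1-z^2)\,G''+\left[(N-3)z^2-N\right]G'+2Nz\,G .
\end{aligned}
\label{D}
\end{equation}
Because $H$ has nonnegative coefficients, (\ref{DH}) is a differential
inequality for $G$. For the Horn--Silver state $D=0$, by (\ref{HS}).

To integrate it, put $q=x^2+(1-x^2)z^2$. Direct differentiation shows that
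the differential operator in (\ref{D}) sends $q^{N/2}$ to
$-Nz\,\partial_x[x(1-x^2)q^{N/2-1}]$. For $z>0$ it therefore annihilates
$G_N(z)=\int_0^1q^{N/2}dx$. Define
\begin{equation}
W=\omega\,(G'G_N-GG_N'),\qquad \omega=z^{-N}|1-z^2|^{3/2}.
\end{equation}
Here $\omega'/\omega$ is the ratio of the coefficients of $G'$ and $G''$ in
(\ref{D}). So for $z>0$, $z\ne1$,
\begin{equation}
W'=\frac{\omega\,G_N\,D}{z(1-z^2)}=-\frac{\omega\,G_N\,H}{z(1+z)^2}\le0 .
\end{equation}
Since $W$ is continuous and $W(1)=0$, the ratio $G/G_N$ is nondecreasing
below $z=1$ and nonincreasing above. At $z=1$ it equals unity. Setting
$f=x^2$, we obtain for all $N$ and all $z\ge0$
\begin{equation}
\boxed{\ \VEV{z^{\nch}}\le G_N(z)=
\int_0^1\frac{df}{2\sqrt f}\,\left[f+(1-f)z^2\right]^{N/2}.\ }
\label{Gbound}
\end{equation}
The Horn--Silver state has $W=0$, and gives equality. The classical DCC
generating function has $[f+(1-f)z]^N$ in the integrand. The bound differs
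from it only in that the pions are emitted in pairs.

\section{DCC Phenomenology}

\subsection{Factorial moments}

Let $N$ now have any distribution for which the moments below are finite.
With $(n)_i=n(n-1)\cdots(n-i+1)$, the standard definitions
are~\cite{bj,mm}
\begin{equation}
f_{ij}=\VEV{(\nch)_i(n_0)_j},\qquad
F_{ij}=\frac{f_{ij}}{\VEV{\nch}^i\VEV{n_0}^j},\qquad
r_{ij}=\frac{F_{ij}}{F_{i+j,0}} .
\end{equation}

At each $N$, setting $z=-1$ in (\ref{DH}) gives $H(-1)=0$. We may therefore
write
\begin{equation}
D(z)=(z-1)\sum_mh_m\,s_m(z),\qquad s_m(z)=\frac{z^m-(-1)^m}{z+1}.
\end{equation}
These polynomials obey $s_0=0$, $s_1=1$ and $s_{m+2}=s_m+(z-1)z^m$. By
induction, all their Taylor coefficients about $z=1$ are nonnegative.
Hence $D^{(i)}(1)\ge0$ for every $i$. On the other hand, (\ref{D}) gives
\begin{equation}
D^{(i)}(1)=\VEV{n_0\,(\nch+2)_{i+1}-(n_0+1)(\nch)_{i+1}},
\end{equation}
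and $(n+2)_{i+1}=(n)_{i+1}+2(i+1)(n)_i+i(i+1)(n)_{i-1}$. The result has no
explicit dependence on $N$, so it survives the average over $N$:
\begin{equation}
2(i+1)f_{i1}+i(i+1)f_{i-1,1}\ge f_{i+1,0},\qquad i=1,2,\dots
\label{fbound}
\end{equation}
Using $\VEV{\nch}=2\VEV{n_0}$, we get, whenever $f_{i+1,0}>0$,
\begin{equation}
\boxed{\ r_{i1}\ge\frac1{i+1}-\frac{i}{2\VEV{\nch}}\,
\frac{F_{i-1,1}}{F_{i+1,0}}.\ }
\label{rbound}
\end{equation}
The first term is the DCC value. The second cannot be reduced, since any
mixture of Horn--Silver states has $D=0$ and gives equality for all $i$.
For example, with $N=4$ one has $(P^*_0,P^*_2,P^*_4)=(3,4,8)/15$. Then
$f_{21}=f_{11}=16/15$ and $f_{30}=192/15$, which saturate (\ref{fbound}) for
$i=2$.

The bound uses much more than $\VEV f=1/3$. An ensemble which is entirely
neutral in a third of the events, and entirely charged in the rest, has the
right mean. But it has $r_{i1}=0$ at arbitrarily large multiplicity.

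The bound is also robust in the MiniMax sense. By the chain rule for
generating functions, $F_{i0}$ and $F_{i1}$ do not change when $\pi^0$'s are
replaced by their decay photons, or when particles are lost with constant,
uncorrelated efficiencies~\cite{mm}. Losses only lower $\VEV{\nch}$, and
that lowers the right side. So (\ref{rbound}) \emph{holds for the uncorrected
counts of charged pions and decay photons}. A momentum-dependent acceptance
common to all three pions is allowed as well, since discarding pions
according to their momenta preserves the hypothesis of Section 2.1.

\subsection{Centauros}

Taking $z\to\infty$ and $z\to0$ in (\ref{Gbound}) gives, at each $N$,
\begin{equation}
\mathrm{Prob}(n_0=0)\le C_N\equiv\int_0^1(1-x^2)^{N/2}dx,\qquad
\mathrm{Prob}(\nch=0)\le\frac1{N+1}.
\label{cent}
\end{equation}
For even $N$, $C_N=N!!/(N+1)!!\simeq\sqrt{\pi/2N}$. Thus the rates computed
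for the symmetric singlet in Ref.~\cite{kk} cannot be exceeded by any
isospin-symmetric mechanism.

For odd $N$ the first bound is nearly attained. Removing one pion from the
Horn--Silver state of $N+1$ pions gives the probability $C_{N+1}$. By the
Schwarz inequality, $C_N^2\le C_{N-1}C_{N+1}=C_{N+1}^2(N+2)/(N+1)$.

There is a stronger bound if the pions come from independent,
isospin-symmetric clusters of at most $k$ pions each. The generating
functions then multiply, and $G_l\le G_k^{\,l/k}$ for $l\le k$ by H\"older's
inequality. Hence
\begin{equation}
\VEV{z^{\nch}}\le G_k(z)^{N/k},\qquad
\mathrm{Prob}(n_0=0)\le C_k^{\,N/k}.
\end{equation}
A measured rate would therefore set a lower limit on the cluster size,
whatever the internal dynamics of the clusters.

Proton beams are not isospin symmetric, but this costs only a constant
factor. Given isospin conservation, the average of a nonnegative function
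of $\nch$ and $n_0$ is a nonnegative quadratic form in the initial isospin
state $|I,I_3\rangle$. This form is invariant under rotations about the
third axis, and under the rotation by $\pi$ about the second. So it takes
the same value on $|1,1\rangle$ and $|1,-1\rangle$, and does not connect
$|1,0\rangle$ with $|0,0\rangle$. Its value on $|1,1\rangle$ is then at most
$3/2$ times its average over the triplet, and its value on $|1,0\rangle$ is
at most 3 times that average. The distribution of $N$ is the same
throughout the triplet. It follows that (\ref{Gbound}) and (\ref{cent})
hold for $pp$ collisions with a factor $3/2$ on the right, and for $\bar pp$
collisions with a factor 3.

\subsection{The inverse square root distribution from one ratio}

Consider a pair of pions, with events weighted by their number of pairs.
Let $X$ exchange their labels, and let $K=\sum_{a,b=1}^3|aa\rangle\langle bb|$,
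which is three times the projector on isospin zero. The fraction of
antisymmetric pairs is $p_1=(1-\VEV X)/2$. Define
$\delta=2-\VEV X-\VEV K$.

The rotational average of $|33\rangle\langle33|$ is $(1+X+K)/15$. So an
ordered pair is neutral-neutral, charged-neutral or charged-charged with
probability $(3-\delta)/15$, $(2+\delta)/15$ or $(8-\delta)/15$. Thus
$\delta$ is measured by the lowest robust ratio:
\begin{equation}
\delta=\frac{8r_{11}-4}{2+r_{11}} .
\end{equation}
The scalar product of the two isospins is $X-K=\delta-4p_1$. Summing over
pairs, we find for the total isospin in the window
\begin{equation}
\langle\vec I^{\,2}\rangle+4p_1\VEV{N(N-1)}
=\delta\VEV{N(N-1)}+2\VEV N=3\,(4f_{11}+2f_{01}-f_{20}).
\label{casimir}
\end{equation}
Equality in (\ref{fbound}) for $i=1$ therefore requires zero isospin and no
antisymmetric pairs. That is, it occurs only for mixtures of Horn--Silver
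states.

Near equality is also restrictive. At fixed $N$ the pair probabilities give
\begin{equation}
\mathrm{Var}(n_0)=\frac{4N(N+3)}{45}-\frac{\delta N(N-1)+2N}{15}.
\label{var}
\end{equation}
Let $N$ be even, and let $\psi$ be any function of $f=n_0/N$ with
$|\psi''|\le M$. Both $Mf^2/2+\psi$ and $Mf^2/2-\psi$ are convex. Applying
(\ref{convex}) to each,
\begin{equation}
\left|\VEV{\psi(f)}-\VEV{\psi(f)}_*\right|
\le\frac M2\left(\VEV{f^2}_*-\VEV{f^2}\right)
=\frac{M}{30}\,\frac{\delta(N-1)+2}{N}.
\end{equation}
One measured number thus controls every smooth average over the
distribution.

It also controls the quantum state, for $N$ of either parity. Let $\rho_k$
be the isospin density matrix of $k$ of the pions, with $2\le k\le N$, and
let $d(\rho,\rho')=\frac12\mathrm{Tr}|\rho-\rho'|$. The DCC density matrix
$\rho_k^{DCC}$ is the average of $(|e\rangle\langle e|)^{\otimes k}$ over
real unit vectors $e$. We claim that
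\begin{equation}
d\left(\rho_k,\rho_k^{DCC}\right)\le\frac{18k}{N}
+\sqrt{k\left(\delta+\frac{54k}{N}\right)} .
\label{state}
\end{equation}

The proof uses the quantum de Finetti theorem of Christandl, K\"onig,
Mitchison and Renner~\cite{ckmr}. For a permutation-invariant state of $N$
systems of dimension 3, it provides a probability measure on one-particle
density matrices $\sigma$ such that
$d(\rho_k,\overline{\sigma^{\otimes k}})\le18k/N$. The bar denotes the
average in this measure.

Let $e$ be a real unit eigenvector of $\mathrm{Re}\,\sigma$ with the largest
eigenvalue. Since $\mathrm{Re}\,\sigma$ is nonnegative with unit trace,
\begin{equation}
\mathrm{Tr}\,K(\sigma\otimes\sigma)=\sum_{ab}\sigma_{ab}^2
\le\mathrm{Tr}\,(\mathrm{Re}\,\sigma)^2\le\langle e|\sigma|e\rangle .
\end{equation}
Now $0\le K\le3$ and $\VEV K\ge1-\delta$. Hence
$1-\overline{\langle e|\sigma|e\rangle}\le\delta+54k/N$. The usual bound on
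trace distance by fidelity gives
\begin{equation}
d\left(\sigma^{\otimes k},(|e\rangle\langle e|)^{\otimes k}\right)^2
\le1-\langle e|\sigma|e\rangle^k\le k\left(1-\langle e|\sigma|e\rangle\right).
\end{equation}
Average the square root over $\sigma$, and use the triangle inequality.
Finally average over rotations. This leaves $\rho_k$ unchanged, makes $e$
uniformly distributed, and cannot increase $d$. That proves (\ref{state}).

As $N\to\infty$, three statements are therefore equivalent: $r_{11}\to1/2$;
$\rho_k\to\rho_k^{DCC}$ for every $k$; and the distribution of $f$ tends to
$df/2\sqrt f$. The first implies the second by (\ref{state}). The second
fixes all the moments of $f$, and so implies the third. The third implies
the first by (\ref{var}).

\subsection{DCC or Bose--Einstein?}

Bjorken's generating functional~\cite{bj} describes Poisson emission from a
classical source $\tilde J_a(p)$, followed by an average over sources. Let
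the weight in this average be invariant under global isospin rotations, and
otherwise arbitrary. For each source define
\begin{equation}
\mu\,S_{ab}=\mathrm{Re}\int_{\rm window}\frac{d^3p}{2E(2\pi)^3}\,
\tilde J_a(p)\tilde J_b^*(p),\qquad \mathrm{Tr}\,S=1 .
\end{equation}
Then $0\le S\le1$, and $f_{ij}=\VEV{\mu^{i+j}(1-f)^if^j}$. Here $f$ is the
neutral fraction of the intensity. We may write it as $\hat n\cdot S\hat n$,
with $\hat n$ uniform on the sphere.

On the sphere, $\nabla^2f=2-6f$ and
$|\nabla f|^2=4f(1-f)-4\,\hat n\cdot(S-S^2)\hat n$. The integral of
$\nabla^2(1-f)^{i+1}$ vanishes, which gives
\begin{equation}
\int d\Omega\left[2(i+1)f(1-f)^i-(1-f)^{i+1}\right]
=2i\int d\Omega\,(1-f)^{i-1}\,\hat n\cdot(S-S^2)\hat n .
\end{equation}
The right side is nonnegative. Multiplying by $\mu^{i+1}$ and averaging over
sources, we obtain
\begin{equation}
r_{i1}\ge\frac1{i+1}\qquad\mbox{(classical sources)}.
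\label{classical}
\end{equation}
Equality for any one $i\ge1$ requires $S^2=S$, so that $S$ projects on a
real unit vector $e$. The components of $\tilde J$ perpendicular to $e$ then
have zero norm. Thus, for almost every source,
\begin{equation}
\tilde J_a(p)=e_a\,j(p)\qquad\mbox{throughout the window}.
\label{aligned}
\end{equation}

It is well known that (\ref{aligned}) gives the inverse square root
law~\cite{review}. We now see that nothing else does. This settles Bjorken's
question within his own formalism. The law implies a single real isospin
axis in each event, and it implies nothing about $j(p)$. That function may
come from the sigma model, or it may be Gaussian noise, as in descriptions
of Bose--Einstein correlations~\cite{apw}.

A measurement lying between (\ref{rbound}) and (\ref{classical}) would be
allowed by these isospin bounds, but would exclude every isospin-symmetric
ensemble of classical sources.

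\subsection{Charged DCC}

The net charge $Q$ in the window satisfies
$\VEV{Q^2}=\langle\vec I^{\,2}\rangle/3$. At fixed $N$,
Eqs.~(\ref{casimir}) and (\ref{var}) then give
\begin{equation}
\mathrm{Var}(n_0)+\frac15\VEV{Q^2}+\frac4{15}\,p_1N(N-1)=\frac{4N(N+3)}{45}.
\end{equation}
For $p_1=0$ and large $N$ this is the sum rule of Ref.~\cite{cohen}.
Net-charge fluctuations and neutral fluctuations compete for a fixed total.
Bjorken's charged DCC has the distribution $2(1-f)\,df$ and a uniform charge
asymmetry. At large $N$ it gives $\mathrm{Var}(f)=1/18$ and
$\VEV{Q^2}/N^2=1/6$, which together use up the whole of the allowed $4/45$.

\subsection{What is left to do}

For odd $N$ the bounds of Sections 2.5 and 2.6 are valid, but I have not
found the exact extremum. A natural conjecture is that (\ref{convex}) holds
with the totally symmetric isovector multiplet in place of the singlet. It
is not proved here.

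The other limitations are physical. Isospin-violating decays such as
$\eta\to3\pi$, counts from particles other than pions, and charged and
neutral efficiencies with different momentum dependence all lie outside our
assumptions. They would have to be estimated before a violation of
(\ref{rbound}) could be interpreted. The same is true of the isospin
carried into the window by beams which are not isoscalar, since the factors
of Section 3.2 apply to probabilities and not to the ratios $r_{i1}$.

\begin{thebibliography}{99}
\bibitem{bj} J.~D. Bjorken, \emph{Disoriented chiral condensate: theory and
phenomenology}, Acta Phys. Polon. B28 (1997) 2773.
\bibitem{mm} T.~C. Brooks et al. (MiniMax), Phys. Rev. D55 (1997) 5667,
hep-ph/9609375.
\bibitem{exp} T.~C. Brooks et al. (MiniMax), hep-ex/9906026; STAR
Collaboration, arXiv:1408.5017.
\bibitem{review} B. Mohanty and J. Serreau, Phys. Rept. 414 (2005) 263,
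hep-ph/0504154.
\bibitem{domains} R.~D. Amado and Y. Lu, Phys. Rev. D54 (1996) 7075.
\bibitem{hs} D. Horn and R. Silver, Ann. Phys. 66 (1971) 509.
\bibitem{kt} K.~L. Kowalski and C.~C. Taylor, hep-ph/9211282.
\bibitem{cohen} T.~D. Cohen, M.~K. Banerjee, M. Nielsen and X. Jin,
hep-ph/9403273.
\bibitem{kk} V.~A. Karmanov and A.~E. Kudryavtsev, preprint ITEP-88 (1983),
hep-ph/0207321.
\bibitem{pais} A. Pais, Ann. Phys. 9 (1960) 548; C.~H. Llewellyn Smith and
A. Pais, Phys. Rev. D6 (1972) 2625; A. Pais, Phys. Rev. Lett. 32 (1974)
1081.
\bibitem{dev} R.~C.~E. Devenish, K. Koller, T.~F. Walsh and D.~H. Schiller,
Phys. Lett. B52 (1974) 97.
\bibitem{stein} C. Stein, \emph{Approximate Computation of Expectations}
(Institute of Mathematical Statistics, 1986).
\bibitem{schur} I. Schur, J. Reine Angew. Math. 140 (1911) 1.
\bibitem{ckmr} M. Christandl, R. K\"onig, G. Mitchison and R. Renner,
Commun. Math. Phys. 273 (2007) 473, quant-ph/0602130, Theorem II.7.
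\bibitem{apw} I.~V. Andreev, M. Pl\"umer and R.~M. Weiner, Int. J. Mod.
Phys. A8 (1993) 4577.
\end{thebibliography}

\end{document}
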